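\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eff}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Red}{\mathbf{RedLGpd}}
\newcommand{\RedOrb}{\mathbf{RedOrb}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}

\title{Reduced smooth stacks and principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Trentinaglia's category of reduced Lie groupoids is obtained by disregarding ineffective isotropy and inverting the full, completely transversal homomorphisms. His main theorem says that the Morita categories of effective Lie groupoids and of effective orbifold groupoids embed in it as full subcategories. We give a short proof which needs no calculus of fractions. In all three categories, the morphisms into an effective groupoid are the principal bundles on which ineffective arrows act trivially; this follows from one gluing lemma by Yoneda's argument. We also recover the calculus of fractions and the invariance properties of effective equivalences.
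\end{abstract}

\tableofcontents

\section*{Introduction}

Every orbifold has an underlying reduced orbifold, obtained by dividing out the isotropy that acts trivially. The construction extends to \'etale groupoids and stacks \cite{MM,Ca}, but for a general Lie groupoid the quotient need not be smooth. Trentinaglia \cite{Tr} got around this by keeping all Lie groupoids as objects and changing the morphisms. He identifies homomorphisms that are naturally isomorphic modulo ineffective arrows, and then inverts the class $\E$ of full, completely transversal homomorphisms. The result is the category $\Red$ of \emph{reduced Lie groupoids}. His main theorem says that this procedure extends the classical theory: \emph{the category of effective Lie groupoids and that of effective orbifold groupoids, each taken modulo natural isomorphism and localized at the weak equivalences, map fully faithfully to $\Red$.}

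The proof in \cite{Tr}, the only one known to us, has three stages. The first establishes a smooth lifting property for the members of $\E$, using the manifold structure of orbits, the principal bundles over them, quotients of Lie groups and Baire's theorem. The second shows that $\E$ admits a calculus of right fractions. The third compares these fractions with those for weak equivalences, treating fullness and faithfulness separately, and reaches orbifolds through foliation groupoids and complete transversals. The calculus of fractions is described there as essential to the comparison.

We replace the first stage by a constant rank argument, and the other two by a direct computation of morphisms. Fix an effective groupoid $\Delta$. Let $H(\Gamma)$ be the set of isomorphism classes of $\Gamma$-equivariant principal $\Delta$-bundles on which the ineffective arrows of $\Gamma$ act trivially. We show that the functor $H$ inverts $\E$. Yoneda's argument then identifies $H(\Gamma)$ with the set of morphisms $\Gamma\to\Delta$ in each of the three localized categories. Since the answer is the same in all three, the theorem follows. The computation gives somewhat more, because $\Gamma$ need not be effective.

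The category $\Red$ and the notions that enter its definition are Trentinaglia's. So are the substance of Propositions~\ref{prop:key}, \ref{prop:fractions}, \ref{prop:invariants} and~\ref{prop:rank}, and the idea of factoring a member of $\E$ through a pullback groupoid. All these statements are proved below, and no result of \cite{Tr} is assumed. Principal bundles as generalized morphisms, their Morita invariance, and the span attached to such a bundle are classical \cite{HS,Pr,Mr,Le}. Our contribution is the observation that the bundles just described compute Trentinaglia's localization. The description of effects in Lemma~\ref{lem:effect} follows del Hoyo \cite[\S3]{dH}. The use of bisections to prove constancy of rank is standard, and appears there for the target map.

Section~\ref{sec:1} recalls effects, and Section~\ref{sec:2} establishes the properties of $\E$ that we need. Section~\ref{sec:3} defines $\Red$. For completeness it also proves the two other principal results of \cite{Tr}, namely the calculus of fractions and the invariance of orbit spaces and infinitesimal models. The main theorem depends on neither, so the reader may pass from Definition~\ref{def:red} straight to its proof in Section~\ref{sec:4}. The appendix contains the constant rank argument.

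\subsection*{Conventions on terminology and notation}

Manifolds are non-empty, Hausdorff, second countable and of constant dimension. As in \cite{Tr}, this applies both to the base and to the arrows of a Lie groupoid $\Gamma\toto X$. Source and target are written $s$ and $t$, and $g'g$ is defined when $sg'=tg$. A \emph{homomorphism} is a smooth functor, and natural isomorphisms between homomorphisms are smooth. The words \emph{full}, \emph{faithful} and \emph{essentially surjective} refer to the underlying abstract functor. An \emph{orbifold groupoid} is a proper \'etale Lie groupoid. About a localization $\fC[\mathcal S^{-1}]$ we use only its universal property and the fact that its morphisms are composites of morphisms of $\fC$ and inverses of members of $\mathcal S$ \cite[I.1]{GZ}.

\section{Effects and ineffective arrows}\label{sec:1}

This section reduces what we need about effects to a single formula. For a Lie groupoid $\Gamma\toto X$ and a point $x\in X$, put
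\[
 L_x=Tt(\ker T_{1_x}s),\qquad N_x=T_xX/L_x .
\]
These are the tangent and normal spaces to the orbit of $x$. We write $[v]$ for the class of $v\in T_xX$ in $N_x$.

\begin{lem}\label{lem:effect}
For each arrow $g:x\to y$ there is a unique linear isomorphism $\eff(g):N_x\to N_y$ such that
\begin{equation}\label{eq:effect}
 \eff(g)[Ts\,\xi]=[Tt\,\xi]\qquad\text{for all }\xi\in T_g\Gamma .
\end{equation}
Conversely, if $\eff(g)[v]=[w]$, then $v=Ts\,\xi$ and $w=Tt\,\xi$ for some $\xi\in T_g\Gamma$.
\end{lem}

\begin{proof}
Right translation by $g$ shows that $Tt(\ker T_gs)=L_y$. Applying this to $g^{-1}$ and inverting gives $Ts(\ker T_gt)=L_x$. Hence the surjections $\xi\mapsto[Ts\,\xi]$ and $\xi\mapsto[Tt\,\xi]$ have the same kernel, namely $\ker T_gs+\ker T_gt$. This defines $\eff(g)$. For the converse, choose any $\xi$ with $Ts\,\xi=v$. Then $w-Tt\,\xi\in L_y$, so we can correct $\xi$ by an element of $\ker T_gs$.
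\end{proof}

The map $\eff(g)$ is the \emph{effect} of $g$. If $\gamma$ is a local section of $s$ through $g$, then \eqref{eq:effect} shows that $\eff(g)$ is induced by $T_x(t\circ\gamma)$, which is the definition in \cite{Tr}. Applying \eqref{eq:effect} to a product of tangent vectors gives $\eff(g'g)=\eff(g')\eff(g)$. A homomorphism $\phi$ maps $L_x$ into $L_{\phi x}$, so it induces linear maps $N_x\phi:N_x\to N_{\phi x}$. Applying \eqref{eq:effect} to $T\phi(\xi)$ gives
\begin{equation}\label{eq:natural}
 \eff(\phi g)\circ N_{sg}\phi=N_{tg}\phi\circ\eff(g).
\end{equation}

An arrow $g$ is \emph{ineffective} if $sg=tg$ and $\eff(g)=\id$. The groupoid $\Gamma$ is \emph{effective} if its only ineffective arrows are the units. Let $\bar\Gamma$ be the abstract groupoid obtained by dividing out the ineffective arrows, that is, by identifying parallel arrows with equal effects. We put no smooth structure on it. Call a homomorphism $\phi:\Gamma'\to\Gamma$ \emph{admissible} if it sends ineffective arrows to ineffective arrows. It then induces a functor $\bar\phi:\bar\Gamma'\to\bar\Gamma$. The following is immediate from \eqref{eq:natural}.

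\begin{cor}\label{cor:admissible}
If all the maps $N_x\phi$ are surjective, then $\phi$ is admissible. If they are all bijective, then moreover $\bar\phi$ is faithful.\qed
\end{cor}

\section{Fullness and transversality}\label{sec:2}

We now attach to each homomorphism that is to be inverted two surjective submersions: $\sigma$, which serves to lift objects, and $q$, which serves to lift arrows.

Let $\phi:\Gamma'\to\Gamma$ be a homomorphism with base map $f:X'\to X$. It is \emph{completely transversal} if
\[
 \sigma:X'\times_{f,t}\Gamma\longrightarrow X,\qquad (x,g)\mapsto sg
\]
is a surjective submersion. Whenever $\sigma$ is a submersion, the triples $(y,g,x)$ with $x,y\in X'$ and $g:fx\to fy$ form a Lie groupoid $f^*\Gamma\toto X'$, whose source map is the base change of $\sigma$ along $f$. The homomorphism $\phi$ factors through
\[
 q:\Gamma'\longrightarrow f^*\Gamma,\qquad g\mapsto(tg,\phi g,sg).
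\]
A completely transversal $\phi$ is a \emph{weak equivalence} if $q$ is a diffeomorphism. We let $\E$ be the larger class of completely transversal homomorphisms that are full, that is, for which $q$ is surjective.

\begin{lem}\label{lem:E}
A homomorphism $\phi$ belongs to $\E$ if and only if it is full and essentially surjective and all the maps $N_x\phi$ are surjective.
\end{lem}

\begin{proof}
Surjectivity of $\sigma$ is essential surjectivity of $\phi$. The image of $T_{(x,g)}\sigma$ consists of the vectors $Ts\,\xi$ with $\xi\in T_g\Gamma$ and $Tt\,\xi\in\im T_xf$. By Lemma~\ref{lem:effect}, these are exactly the $v$ with $\eff(g)[v]\in\im N_x\phi$. So $T_{(x,g)}\sigma$ is onto if and only if $N_x\phi$ is.
\end{proof}

In particular, the members of $\E$ are admissible. Also, $\E$ contains every full homomorphism whose base map is a surjective submersion, such as the projection $c^*\Gamma\to\Gamma$ for a surjective submersion $c:Z\to X$.

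\begin{prop}\label{prop:key}
Let $\phi:\Gamma'\to\Gamma$ belong to $\E$. Then:
\begin{enumerate}\itemsep=0pt
\item[\upshape(a)] $q$ is a surjective submersion;
\item[\upshape(b)] every $N_x\phi$ is bijective, and $\bar\phi$ is an equivalence of abstract groupoids;
\item[\upshape(c)] a homomorphism $\psi$ into $\Gamma'$ is admissible whenever $\phi\psi$ is;
\item[\upshape(d)] if $\Gamma'$ is effective, then $\phi$ is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The homomorphism $q$ is surjective and covers the identity, so Proposition~\ref{prop:rank} applies.

(b) Suppose $N_x\phi[v]=0$, so that $Tf(v)=Tt\,\eta$ with $\eta\in\ker T_{1_{fx}}s$. Then $(v,\eta,0)$ is tangent to $f^*\Gamma$ at $q(1_x)$. By (a) it equals $Tq(\xi)$ for some $\xi\in T_{1_x}\Gamma'$. As $Ts\,\xi=0$ and $Tt\,\xi=v$, we get $[v]=0$. The rest follows from Lemma~\ref{lem:E} and Corollary~\ref{cor:admissible}.

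(c) This holds because $\bar\phi$ is faithful.

(d) Here $\Gamma'=\bar\Gamma'$, so $\phi$ is faithful. Thus $q$ is a bijective submersion.
\end{proof}

\section{Reduced Lie groupoids}\label{sec:3}

We begin with the definition of the localized category.

\begin{defn}[Trentinaglia]\label{def:red}
A \emph{natural congruence} between admissible homomorphisms $\phi,\psi:\Gamma'\to\Gamma$ is a smooth map $\tau:X'\to\Gamma$, with $\tau(x):\phi x\to\psi x$, that induces a natural transformation $\bar\phi\Rightarrow\bar\psi$. Like natural isomorphisms, natural congruences can be inverted, multiplied, and composed on either side with admissible homomorphisms. So Lie groupoids and congruence classes of admissible homomorphisms form a category $\fL$. Writing $\E$ also for its image in $\fL$, we put
\[
 \Red=\fL[\E^{-1}].
\]
\end{defn}

The rest of this section is not used in Section~\ref{sec:4}.

\begin{prop}\label{prop:fractions}
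The class $\E$ admits a calculus of right fractions in $\fL$.
\end{prop}

\begin{proof}
We check the axioms of \cite[I.2.2]{GZ}. The constructions are those of \cite{Tr}, recast as base changes of $\sigma$ and $q$. Throughout, $\phi:\Gamma'\to\Gamma$ belongs to $\E$ and $\Sigma\toto B$ is a Lie groupoid.

\smallskip\noindent
\emph{Axiom I: $\E$ contains the identities and is closed under composition.} This follows from Lemma~\ref{lem:E}.

\smallskip\noindent
\emph{Axiom II: for each $\psi:\Sigma\to\Gamma$ in $\fL$ there are $\phi'\in\E$ and $\psi'$ with $\psi\phi'=\phi\psi'$ in $\fL$.} The base change of $\sigma$ along $\psi:B\to X$ is a surjective submersion $c:Z\to B$. It comes with smooth maps $a:Z\to X'$ and $\tau:Z\to\Gamma$, where $\tau(z):\psi cz\to faz$. Let $\Sigma'$ be the fibre product of $q$ with the homomorphism
\[
 c^*\Sigma\longrightarrow f^*\Gamma,\qquad
 (z',k,z)\mapsto\bigl(az',\ \tau(z')\psi(k)\tau(z)^{-1},\ az\bigr).
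\]
By Proposition~\ref{prop:key}(a), $\Sigma'$ is a Lie groupoid over $Z$ which maps onto $c^*\Sigma$. So the projection $\phi':\Sigma'\to\Sigma$ belongs to $\E$. If $\psi':\Sigma'\to\Gamma'$ is the other projection, then $\tau$ is a natural isomorphism $\psi\phi'\Rightarrow\phi\psi'$. Conjugates of ineffective arrows are ineffective, so $\phi\psi'$ is admissible. By Proposition~\ref{prop:key}(c), so is $\psi'$.

\smallskip\noindent
\emph{Axiom III: if $\psi_1,\psi_2:\Sigma\to\Gamma'$ satisfy $\phi\psi_1=\phi\psi_2$ in $\fL$, then $\psi_1e=\psi_2e$ in $\fL$ for some $e\in\E$.} Let $\rho$ be a natural congruence from $\phi\psi_1$ to $\phi\psi_2$. The base change of $q$ along $(\psi_2,\rho,\psi_1):B\to f^*\Gamma$ is a surjective submersion $c:Z\to B$. It comes with a smooth map $\tau:Z\to\Gamma'$ such that $\tau(z):\psi_1cz\to\psi_2cz$ and $\phi\tau=\rho c$. Let $e:c^*\Sigma\to\Sigma$ be the projection. Since $\bar\phi$ is faithful, $\tau$ is a natural congruence from $\psi_1e$ to $\psi_2e$.
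\end{proof}

An admissible homomorphism that becomes invertible in $\Red$ is called an \emph{effective equivalence}.

\begin{prop}\label{prop:invariants}
An effective equivalence $\phi:\Gamma'\to\Gamma$ induces a homeomorphism of orbit spaces. For each base point $x$ it induces isomorphisms $\bar\Gamma'(x,x)\to\bar\Gamma(\phi x,\phi x)$ and $N_x\to N_{\phi x}$.
\end{prop}

\begin{proof}
Assign to $\Gamma$ its orbit space, the groupoid $\bar\Gamma$, and the action groupoid $\bar\Gamma\ltimes N$ of $\eff$ on the set $N=\coprod_xN_x$. Regard the last two as objects of the category of abstract groupoids and isomorphism classes of functors. All three assignments are functors on $\fL$. For the third, note that a natural congruence $\tau$ from $\psi_1$ to $\psi_2$ satisfies $\eff(\tau(x))\circ N_x\psi_1=N_x\psi_2$, by \eqref{eq:effect} with $\xi=T\tau(v)$.

These functors invert $\E$, by Proposition~\ref{prop:key}(b). For the first, the induced continuous bijection is open because, for open $V\subset X'$, the saturation of $f(V)$ is the open set $\sigma(V\times_{f,t}\Gamma)$. So the three functors factor through $\Red$, and therefore invert every effective equivalence $\phi$.

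It remains to deduce that $N_x\phi$ is bijective. If $N_x\phi(v)=0$, then $v$ is isomorphic to $0\in N_x$ in $\bar\Gamma'\ltimes N$, so $v=0$. Every $w\in N_{\phi x}$ has the form $\eff(h)N_y\phi(v)$ with $h\in\bar\Gamma(\phi y,\phi x)$. Writing $h=\bar\phi(g)$ with $g:y\to x$, we get $w=N_x\phi(\eff(g)v)$.
\end{proof}

\section{Comparison with effective groupoids and reduced orbifolds}\label{sec:4}

Throughout this section $\Delta\toto Y$ is an effective Lie groupoid. Our aim is to compute the morphisms into it.

A \emph{principal $\Delta$-bundle} over a manifold $X$ is a surjective submersion $\pi:P\to X$ with a smooth right action of $\Delta$, along a smooth map $\mu:P\to Y$, such that
\begin{equation}\label{eq:principal}
 P\times_{\mu,t}\Delta\longrightarrow P\times_XP,\qquad (p,h)\mapsto(p,ph)
\end{equation}
is well defined and is a diffeomorphism. By a \emph{reduced bundle} over a Lie groupoid $\Gamma\toto X$ we mean a principal $\Delta$-bundle over $X$ with a smooth left action of $\Gamma$ by $\Delta$-equivariant maps $g:P_{sg}\to P_{tg}$, in which every ineffective arrow acts as the identity. Let $H(\Gamma)$ be the set of isomorphism classes of reduced bundles over $\Gamma$. The arrows of $\Delta$, with $\pi=t$, $\mu=s$ and both actions given by multiplication, form the \emph{unit bundle} $I$ over $\Delta$. It is reduced because $\Delta$ is effective.

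An admissible $\phi:\Gamma'\to\Gamma$ pulls a reduced bundle $P$ back to the reduced bundle
\[
 \phi^*P=X'\times_XP,\qquad g\,(sg,p)=(tg,\phi(g)p).
\]
A natural congruence $\tau$ from $\phi$ to $\psi$ gives an isomorphism $\phi^*P\to\psi^*P$, namely $(x,p)\mapsto(x,\tau(x)p)$. It is equivariant because $\Gamma$ acts on $P$ through $\bar\Gamma$. Thus $H$ is a contravariant functor on $\fL$.

\begin{lem}\label{lem:glue}
If $\phi:\Gamma'\to\Gamma$ belongs to $\E$, then $\phi^*:H(\Gamma)\to H(\Gamma')$ is bijective.
\end{lem}

\begin{proof}
Stripped of its smooth structure, a reduced bundle over $\Gamma$ is a functor $x\mapsto P_x$ from $\bar\Gamma$ to the category of non-empty, free, transitive right $\Delta$-sets. Let $Q$ be a reduced bundle over $\Gamma'$. Since $\bar\phi$ is an equivalence, there is such a functor $P$ with an isomorphism $\iota:\phi^*P\to Q$, and the pair $(P,\iota)$ is unique up to isomorphism. So it suffices to show that exactly one smooth structure on $P$ makes it a reduced bundle and makes $\iota$ a diffeomorphism.

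A \emph{frame} for a smooth map $u:U\to X$ is a smooth lift $(a,\tau)$ of $u$ through $\sigma$. Thus $a:U\to X'$ and $\tau(z):uz\to faz$. Acting by $\tau$ and applying $\iota$ gives a bijection $u^*P\to a^*Q$, which makes $u^*P$ a smooth principal $\Delta$-bundle over $U$. Any smooth structure on $P$ of the required kind must induce this one on $u^*P$. As $\sigma$ is a surjective submersion, $X$ is covered by open sets whose inclusions have frames. This proves uniqueness.

For existence, let $u_1,u_2:U\to X$ have frames $(a_1,\tau_1)$ and $(a_2,\tau_2)$, and let $g:U\to\Gamma$ be smooth with $g(z):u_1z\to u_2z$. We claim that
\begin{equation}\label{eq:smooth}
 \text{the action of $g$ is a smooth map } u_1^*P\longrightarrow u_2^*P .
\end{equation}
Indeed, the corresponding map $a_1^*Q\to a_2^*Q$ is the action on $Q$ of any lift through $q$ of
\[
 (a_2,\ \tau_2\,g\,\tau_1^{-1},\ a_1):U\longrightarrow f^*\Gamma ,
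\]
and smooth lifts exist locally by Proposition~\ref{prop:key}(a).

Taking $g$ to consist of units, we see that the smooth structure on $u^*P$ does not depend on the frame. Hence the structures over countably many framed open sets covering $X$ glue, and make $P$ a principal $\Delta$-bundle. Frames can be precomposed with smooth maps, so the pullback of this bundle along any framed $u$ has the structure defined by the frame. Now \eqref{eq:smooth}, applied to the inclusions $g$ of small open subsets of $\Gamma$, shows that $\Gamma$ acts smoothly on $P$. Finally, the frame $x\mapsto(x,1_{fx})$ for $f$ shows that $\iota$ is a diffeomorphism.
\end{proof}

Let $\fL_{\mathrm{orb}}\subset\fL_{\mathrm{eff}}\subset\fL$ be the full subcategories of effective orbifold groupoids and of effective Lie groupoids. Let $\fC$ be any one of these three categories, and let $\fC[\E^{-1}]$ be its localization at the members of $\E$ that it contains. By Lemma~\ref{lem:glue}, $H$ induces a contravariant functor on $\fC[\E^{-1}]$. We write $m^*$ for its value on a morphism $m$.

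\begin{thm}\label{thm:hom}
For all $\Gamma,\Delta$ in $\fC$ with $\Delta$ effective, the map
\[
 \fC[\E^{-1}](\Gamma,\Delta)\longrightarrow H(\Gamma),\qquad m\mapsto m^*I
\]
is a bijection.
\end{thm}

\begin{proof}
We write down the inverse. A reduced bundle $\pi:P\to X$ over $\Gamma$ gives a span
\[
 \Gamma\xleftarrow{\ e_P\ }\pi^*\Gamma\xrightarrow{\ d_P\ }\Delta .
\]
Here $e_P\in\E$ is the projection. The homomorphism $d_P$ covers $\mu$ and is defined by
\begin{equation}\label{eq:d}
 g\,p=p'\,d_P(p',g,p).
\end{equation}
It is smooth because \eqref{eq:principal} is a diffeomorphism. It is also admissible: if $(p,g,p)$ is ineffective, then so is its image $g$ under $e_P$, whence $gp=p$ and $d_P(p,g,p)$ is a unit.

The span lies in $\fC$. Indeed, if $\Gamma$ is effective then so is $\pi^*\Gamma$, because $e_P$ is faithful and admissible. If $\Gamma$ is proper then so is $\pi^*\Gamma$, because its map $(t,s)$ is a base change of that of $\Gamma$. If $\Gamma$ and $\Delta$ are \'etale, then $\pi$ is a local diffeomorphism by \eqref{eq:principal}, so $\pi^*\Gamma$ is \'etale. We may therefore put
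\[
 \langle P\rangle=d_P\circ e_P^{-1}\in\fC[\E^{-1}](\Gamma,\Delta).
\]
This construction satisfies three identities.

\smallskip\noindent
(i) \emph{$\langle P\rangle^*I=P$.} By \eqref{eq:d}, the diffeomorphism \eqref{eq:principal} is an isomorphism $d_P^*I\to e_P^*P$ of reduced bundles over $\pi^*\Gamma$.

\smallskip\noindent
(ii) \emph{$\langle I\rangle=\id_\Delta$.} A point $p\in I$ is an arrow $d_I(p)\to e_I(p)$ of $\Delta$, and \eqref{eq:d} says that $p\mapsto p$ is a natural isomorphism $d_I\Rightarrow e_I$.

\smallskip\noindent
(iii) \emph{$\langle m^*P\rangle=\langle P\rangle\circ m$ for every morphism $m$ into $\Gamma$.} First let $m$ come from an admissible homomorphism $\phi$ between objects of $\fC$. Let $Q\cong\phi^*P$, with projection $r:Q\to P$. The homomorphism $\tilde\phi(z',g,z)=(rz',\phi g,rz)$ satisfies
\[
 e_P\tilde\phi=\phi\,e_Q,\qquad d_P\tilde\phi=d_Q ,
\]
and it is admissible by the first equation and Proposition~\ref{prop:key}(c). Hence
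\[
 \langle Q\rangle=d_P\,\tilde\phi\,e_Q^{-1}=d_P\,e_P^{-1}\phi=\langle P\rangle\circ\phi .
\]
The case $\phi=\id$ shows that $\langle P\rangle$ depends only on the isomorphism class of $P$. The morphisms $m$ for which (iii) holds for all $P$ are closed under composition and under taking inverses. So (iii) holds for every morphism of $\fC[\E^{-1}]$.

\smallskip
By (iii) and (ii), $\langle m^*I\rangle=m$ for every $m:\Gamma\to\Delta$. Together with (i), this shows that $P\mapsto\langle P\rangle$ is inverse to $m\mapsto m^*I$.
\end{proof}

Between effective groupoids, every homomorphism is admissible and natural congruences are just natural isomorphisms. By Proposition~\ref{prop:key}(d), the members of $\E$ between them are exactly the weak equivalences. So $\fL_{\mathrm{eff}}[\E^{-1}]$ and $\fL_{\mathrm{orb}}[\E^{-1}]$ are the two classical localizations of the introduction. The second is the category $\RedOrb$ of reduced orbifolds.

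\begin{cor}[Trentinaglia's theorem]\label{cor:main}
The canonical functors
\[
 \fL_{\mathrm{eff}}[\E^{-1}]\longrightarrow\Red
 \qquad\text{and}\qquad
 \RedOrb\longrightarrow\Red
\]
are fully faithful. In particular, two effective orbifold groupoids are isomorphic in $\Red$ if and only if they are isomorphic in $\RedOrb$, that is, Morita equivalent.
\end{cor}

\begin{proof}
Let $\fC$ be $\fL_{\mathrm{eff}}$ or $\fL_{\mathrm{orb}}$, and let $\Gamma,\Delta$ be objects of $\fC$. Consider the maps
\[
 \fC[\E^{-1}](\Gamma,\Delta)\longrightarrow\fL[\E^{-1}](\Gamma,\Delta)\longrightarrow H(\Gamma).
\]
The second is the bijection of Theorem~\ref{thm:hom} for $\fL$. Since $H$ extends to $\fC[\E^{-1}]$ in only one way, the composite is the bijection of the same theorem for $\fC$. Hence the first map is bijective.
\end{proof}

\appendix

\section{A consequence of second countability}

Second countability turns fullness, a set-theoretic condition, into a smooth one. It does so through Sard's theorem.

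\begin{prop}\label{prop:rank}
A surjective homomorphism $q:\Gamma\to\Pi$ of Lie groupoids that covers the identity of a common base $X$ is a submersion.
\end{prop}

\begin{proof}
Since $q$ commutes with the source maps, which are submersions, it suffices to show that its restriction $q_x$ to the source fibres over each $x\in X$ is a submersion.

Let $g\in\Gamma$ have source $x$. The subspaces $\ker T_gs$ and $\ker T_gt$ have equal dimension and hence a common complement. So there is a local bisection $b$ through $g$, that is, a local section of $s$ with $b(x)=g$ such that $t\circ b$ is an open embedding. Left translation $k\mapsto b(tk)\,k$ is a diffeomorphism from a neighbourhood of $1_x$ in $s^{-1}(x)$ onto a neighbourhood of $g$. The map $q_x$ intertwines it with left translation by the local bisection $q\circ b$ of $\Pi$. Hence $q_x$ has the same rank at $g$ as at $1_x$, and so has constant rank.

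By Sard's theorem $q_x$ has a regular value, and by surjectivity this value is attained. So $q_x$ is a submersion at one point, and therefore at all points.
\end{proof}

{\footnotesize
\begin{thebibliography}{9}

\bibitem{Ca}
D.~Carchedi.
\newblock \'Etale stacks as prolongations.
\newblock arXiv:1212.2282.

\bibitem{dH}
M.~L. del Hoyo.
\newblock Lie groupoids and their orbispaces.
\newblock {\em Port. Math.}, 70:161--209, 2013. arXiv:1212.6714.

\bibitem{GZ}
P.~Gabriel and M.~Zisman.
\newblock {\em Calculus of Fractions and Homotopy Theory}.
\newblock Springer-Verlag, Berlin, 1967.

\bibitem{HS}
M.~Hilsum and G.~Skandalis.
\newblock Morphismes $K$-orient\'es d'espaces de feuilles et fonctorialit\'e en th\'eorie de Kasparov.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 20:325--390, 1987.

\bibitem{Le}
E.~Lerman.
\newblock Orbifolds as stacks?
\newblock {\em Enseign. Math. (2)}, 56:315--363, 2010. arXiv:0806.4160.

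\bibitem{MM}
I.~Moerdijk and J.~Mr\v{c}un.
\newblock {\em Introduction to Foliations and Lie Groupoids}.
\newblock Cambridge University Press, Cambridge, 2003.

\bibitem{Mr}
J.~Mr\v{c}un.
\newblock {\em Stability and Invariants of Hilsum--Skandalis Maps}.
\newblock PhD thesis, Utrecht University, 1996. arXiv:math/0506484.

\bibitem{Pr}
J.~Pradines.
\newblock Morphisms between spaces of leaves viewed as fractions.
\newblock {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, 30:229--246, 1989. arXiv:0803.4209.

\bibitem{Tr}
G.~Trentinaglia.
\newblock Reduced smooth stacks?
\newblock {\em Theory Appl. Categ.}, 30(31):1032--1066, 2015. arXiv:1412.3778.

\end{thebibliography}
}

\end{document}
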